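\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title[Thin sequences for arbitrary weights]{Description and comparison of thin sequences for bounded holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a sequence $\{z_k\}$ in the unit disk thin for a given weight if the values of some nonzero bounded holomorphic function are summable along it with that weight. For two arbitrary radial weights, we find when every separated sequence thin for the first is thin for the second. This completes a theorem of Eiderman and Thomas, and extends a theorem of Lyubarskii and Seip to non-monotone minorants. We also characterize geometrically the thin separated sequences for any weight, and the rates of decrease possible along a given separated sequence; the latter answers a question of Pau and Thomas. Finally, we treat sequences which are not separated.
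\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\{z_k\}$ be a sequence of distinct points in the unit disk $\D$, with $s_k:=1-|z_k|\to0$. We ask when the convergence of a weighted sum of the numbers $|f(z_k)|$ forces a function $f\in H^\infty(\D)$ to vanish identically. Uniqueness theorems of this type go back to Nikolski and Khavinson; see \cite{EE}, \cite{ET} for their history. The weight $s_k$ was studied by Nicolau, Pau and Thomas \cite{NPT}, and general radial weights by Eiderman and Thomas \cite{ET}, whose terminology we follow.

Write $d(z,w)=|z-w|/|1-\bar wz|$. The sequence is \emph{separated} if $\delta:=\inf_{j\ne k}d(z_j,z_k)>0$, and \emph{Blaschke} if $\sum s_k<\infty$.

\begin{definition}
Given real numbers $\theta_k$, the sequence $\{z_k\}$ is \emph{thin} for $(\theta_k)$ if
$$\sum_k s_ke^{\theta_k}|f(z_k)|<\infty$$
for some $f\in H^\infty$, $f\not\equiv0$, and \emph{thick} otherwise. When $\theta_k=\theta(s_k)$ for a function $\theta:(0,1]\to\mathbb R$, we say \emph{$\theta$-thin} and \emph{$\theta$-thick}. We let $\Lambda_\theta$ be the class of separated $\theta$-thin sequences.
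\end{definition}

The main theorem of \cite{ET} (Theorem 1.4 there) has two parts. Comparable positive functions define the same class. On the other hand, $\Lambda_{\theta_1}\not\subset\Lambda_{\theta_2}$ if $\theta_2/\theta_1\to\infty$ at $0$ and $\theta_1$ is positive, continuous and nonincreasing, with $\int_0dt/(t\theta_1(t))=\infty$. A companion result deals with functions bounded above. These statements leave undecided, in general, the cases where the quotient oscillates, the weights are not monotone, or $\theta$ takes large values of both signs.

Our first result decides all cases. To a function $\theta$ (or $\theta_i$) we attach
$$w=\min(1,e^{\theta}),\qquad \Theta=\max(1,\theta)$$
(or $w_i$, $\Theta_i$). A sequence $\{t_j\}\subset(0,1]$ is \emph{lacunary} if $t_{j+1}\le t_j/2$ for all $j$.

\begin{theorem}\label{main}
Let $\theta_1,\theta_2:(0,1]\to\mathbb R$ be arbitrary functions. Then $\Lambda_{\theta_1}\not\subset\Lambda_{\theta_2}$ if and only if some lacunary sequence $\{t_j\}$ has one of the following properties:
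\begin{enumerate}
\item[(I)] $\sum_jw_1(t_j)<\infty$ and $\sum_jw_2(t_j)=\infty$;
\item[(II)] there is a nondecreasing sequence of numbers $M_j\ge1$ such that
$$\sum_j\frac1{M_j}=\infty,\qquad \theta_1(t_j)\le M_j,\qquad \frac{\theta_2(t_j)}{M_j}\to\infty.$$
\end{enumerate}
\end{theorem}

For comparable positive functions neither property can occur. Under the hypotheses of the second part of the theorem of \cite{ET}, (II) holds with $t_j=2^{-j}$ and $M_j=\Theta_1(2^{-j})$. For monotone functions the criterion becomes an integral test.

\begin{corollary}\label{mono}
If $\theta_1,\theta_2$ are nonnegative and nonincreasing, then $\Lambda_{\theta_1}\subset\Lambda_{\theta_2}$ if and only if
$$\int_{\{\theta_2>\lambda\Theta_1\}}\frac{dt}{t\,\Theta_1(t)}<\infty\quad\text{for some }\lambda\ge1.$$
\end{corollary}

\begin{corollary}\label{LS}
For any $\theta:(0,1]\to\mathbb R$ the following are equivalent:
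\begin{enumerate}
\item[(a)] $\Lambda_\theta$ contains a non-Blaschke sequence;
\item[(b)] some $f\in H^\infty$, $f\not\equiv0$, satisfies $|f(z_k)|\le e^{-\theta(s_k)}$ along some separated non-Blaschke sequence;
\item[(c)] there are a lacunary sequence $\{t_j\}$ and a nondecreasing sequence $M_j\ge\Theta(t_j)$ with $\sum1/M_j=\infty$.
\end{enumerate}
\end{corollary}

For positive monotone $\theta$, condition (c) means $\int_0dt/(t\theta(t))=\infty$. We thus recover \cite[Theorem 1.3]{ET} and the theorem of Lyubarskii and Seip \cite{LS}. The extensions of the latter in \cite{PT} and \cite{BL} also concern monotone minorants. Without monotonicity the integral test is false, as an example in Section \ref{proofs} shows.

We turn from classes of sequences to a single sequence, with weights that need not be radial. Fix any $\alpha>1$ and, for $\zeta\in\T=\partial\D$, let $\Gamma(\zeta)=\{z:|z-\zeta|\le\alpha(1-|z|)\}$.

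\begin{theorem}\label{thick}
A separated sequence is thick for $(\theta_k)$ if and only if there are numbers $c_k\ge0$ such that
\begin{equation}\label{stolz}
\sum_{z_k\in\Gamma(\zeta)}c_k\le1\quad\text{for all }\zeta\in\T
\end{equation}
and
\begin{equation}\label{entropy}
\sum_ks_k\min\Bigl\{1,\ c_k\log\Bigl(1+\frac{e^{\theta_k}}{c_k}\Bigr)\Bigr\}=\infty.
\end{equation}
\end{theorem}

Here and below, $c\log(1+E/c)=0$ when $c=0$. In the case $\theta_k=0$ of \cite{NPT}, condition \eqref{entropy} reduces to the entropy condition $\sum s_kc_k\log(1/c_k)=\infty$.

Pau and Thomas \cite[Section 7]{PT} state as an open problem the determination of the rates of decrease which force $f\equiv0$ along one given sequence. For separated sequences, the setting of their paper, the answer is as follows. Assuming $\theta_k\ge1$ costs nothing, since $f$ may be multiplied by a constant.

\begin{theorem}\label{decay}
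Let $\{z_k\}$ be separated and $\theta_k\ge1$. The inequalities $|f(z_k)|\le e^{-\theta_k}$, $f\in H^\infty$, force $f\equiv0$ if and only if there is a non-Blaschke subsequence $\{z_k\}_{k\in K}$ such that
\begin{equation}\label{load}
\sup_{\zeta\in\T}\ \sum_{k\in K,\ z_k\in\Gamma(\zeta)}\frac1{\theta_k}<\infty.
\end{equation}
\end{theorem}

Both properties can also be tested by an explicit recursion. Let $\cD_n$ be the partition of $\T$ into $2^n$ half-open dyadic arcs, and let $Y_n=(2^{-n-1},2^{-n}]$. If $1-|z|\in Y_n$, let $I(z)$ be the arc of $\cD_n$ containing $z/|z|$, with $I(0)=\T$. Given functions $\varphi_k$ and an integer $n\ge0$, put $V^n_I=0$ for $I\in\cD_{n+1}$. For the larger dyadic arcs $I$, with halves $I'$ and $I''$, put
\begin{equation}\label{rec}
v_I^n=\tfrac12(V^n_{I'}+V^n_{I''}),\qquad V^n_I=v^n_I+\sum_{k:\,I(z_k)=I}\varphi_k(v^n_I).
\end{equation}

\begin{theorem}\label{recursion}
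Let $\{z_k\}$ be separated and $\varphi_k(x)=\min(1,e^{\theta_k-x})$. The sequence is thin for $(\theta_k)$ if and only if $\sup_nV^n_\T<\infty$. If instead $\varphi_k=\chi_{(-\infty,\theta_k)}$, this supremum is finite if and only if some $f\in H^\infty$, $f\not\equiv0$, satisfies $|f(z_k)|\le e^{-\theta_k}$ for all $k$.
\end{theorem}

Section \ref{conditions} reduces these problems to harmonic functions and states four lemmas. The results above are derived from them in Section \ref{proofs}, and the lemmas are proved in Section \ref{lemmas}. In Sections \ref{further} and \ref{last} we drop separation. The comparison problem again has an explicit answer. For a single sequence we obtain a necessary and sufficient condition too, but it is less geometric than Theorem \ref{thick}.

\section{Some conditions on harmonic functions}\label{conditions}

We write $m$ or $|\cdot|$ for normalized length on $\T$, and set $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ and $P[\mu](z)=\int P_z\,d\mu$. Measures on $\T$ are finite and positive. A property holds for \emph{nearly all} $k$ if the points $z_k$ where it fails form a Blaschke sequence. For a separated sequence, each dyadic arc equals $I(z_k)$ for at most $N=N(\delta)$ indices $k$.

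The first two statements are essentially known; see \cite[p.~124]{NPT} and \cite[Lemma A, Proposition 2.1]{ET}. We include the short proofs.

\begin{lemma}\label{lower}
Let $f\in H^\infty$, $f\not\equiv0$, and $0<r<1$. There is a positive harmonic function $h$ such that
$$|f(z)|\ge e^{-h(z)}\prod_{a:\,d(z,a)<r}d(z,a),\qquad z\in\D,$$
where $a$ runs over the zeros of $f$, with multiplicity.
\end{lemma}

\begin{proof}
Write $f=Bg$ with $B$ a Blaschke product and $g$ bounded and zero-free. Then $-\log|g|$ has a positive harmonic majorant. If $a=|a|\zeta_a$, $\zeta_a\in\T$, and $d(z,a)\ge r$, then
$$-\log d(z,a)\le C_r\frac{(1-|a|^2)(1-|z|^2)}{|1-\bar az|^2}\le8C_r(1-|a|)P_z(\zeta_a).$$
The sum of the right-hand sides over all zeros is harmonic.
\end{proof}

\begin{proposition}\label{reduce}
Let $\{z_k\}$ be separated.

(a) It is thin for $(\theta_k)$ if and only if some positive harmonic $h$ satisfies
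\begin{equation}\label{hsum}
\sum_ks_k\min(1,e^{\theta_k-h(z_k)})<\infty.
\end{equation}

(b) There is $f\in H^\infty$, $f\not\equiv0$, with $|f(z_k)|\le e^{-\theta_k}$ for all $k$ if and only if some positive harmonic $h$ satisfies $h(z_k)\ge\theta_k$ for nearly all $k$.
\end{proposition}

\begin{proof}
A zero $a$ of $f$ satisfies $d(a,z_k)<\delta/2$ for at most one $k$, and then $1-|a|\asymp s_k$. So Lemma \ref{lower} gives $|f(z_k)|\ge e^{-h(z_k)}$ for nearly all $k$, which proves necessity in both parts. For sufficiency take $f=Be^{-h-i\tilde h}$, where $\tilde h$ is a conjugate of $h$ and $B$ is the Blaschke product vanishing at the points $z_k$ with $h(z_k)<\theta_k$.
\end{proof}

Note that \eqref{hsum} implies $h(z_k)>\theta_k$ for nearly all $k$.

From now on $I_k$ denotes either the dyadic arc $I(z_k)$ or the closed arc $\{\zeta:z_k\in\Gamma(\zeta)\}$. In both cases
\begin{equation}\label{shadow}
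|I_k|\asymp s_k,\qquad\chi_{I_k}\le Cs_kP_{z_k}.
\end{equation}
In particular $CP[\mu](z_k)\ge\mu(I_k)/|I_k|$, with another constant $C$. This is how Borichev, Nicolau and Thomas \cite[Section 2]{BNT} obtain sufficient conditions for harmonic majorization from a dyadic model. The reverse inequality fails because of the tails of the Poisson kernel. Our key observation is that it fails only on a Blaschke sequence.

\begin{lemma}\label{key}
Let $\{z_k\}$ be separated and $h$ positive and harmonic. There is a measure $\mu$ on $\T$ with $\mu(I_k)\ge|I_k|h(z_k)$ for nearly all $k$.
\end{lemma}

Next comes a nonlinear version of the duality between harmonic majorants and measures of bounded balayage, due to Hartmann, Massaneda, Nicolau and Thomas \cite{HMNT}. It does not require separation.

\begin{lemma}\label{dual}
Let $\eta_k$ be concave nondecreasing functions on $[0,\infty)$ with $\eta_k(0)=0$. Suppose that $\sum s_k\eta_k(c_k)<\infty$ whenever $c_k\ge0$ and
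\begin{equation}\label{bal}
\sum_kc_ks_kP_{z_k}\le1\quad\text{on }\T.
\end{equation}
Then there are a harmonic function $h\ge1$ and numbers $y_k>0$ such that
$$\sum_ks_ky_k<\infty,\qquad\eta_k\bigl(y_k/h(z_k)\bigr)\le2y_k.$$
\end{lemma}

The third lemma replaces Chebyshev's inequality, applied on each level separately, when the thresholds are not monotone. ``Power of $2$'' always means one of $1,2,4,\dots$

\begin{lemma}\label{chain}
Let $A$ be a set of nonnegative integers and let $T_n$, $n\in A$, be powers of $2$. Call a finite subset of $A$ a \emph{chain} if $T_n$ is nondecreasing on it, and let $W$ be the supremum of $\sum1/T_n$ over all chains. Then, for every measure $\mu$ on $\T$,
$$\sum_{n\in A}\ \sum_{I\in\cD_n,\ \mu(I)\ge T_n|I|}|I|\le2W\mu(\T).$$
\end{lemma}

The last lemma adapts the Cantor construction of \cite{LS} and \cite[Section 6]{PT}.

\begin{lemma}\label{cantor}
Let $0\le n_1<n_2<\cdots$ be integers, and let $M_j\to\infty$ be a nondecreasing sequence of powers of $2$ with $\sum1/M_j=\infty$. There are a set $\cJ$ of indices, families $\cC_j\subset\cD_{n_j}$ of total length $1/M_j$ $(j\in\cJ)$, and a positive harmonic function $h$, such that
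$$\sum_{j\in\cJ}\frac1{M_j}=\infty,\qquad\sum_{j\in\cJ}\frac{e^{-M_j}}{M_j}<\infty,$$
and $h(z)\ge2M_j$ whenever $j\in\cJ$ and $I(z)\in\cC_j$.
\end{lemma}

\section{Proofs of the main results}\label{proofs}

For a lacunary sequence $\{t_j\}$, define $n_j$ by $t_j\in Y_{n_j}$; these integers increase strictly. Let $\zeta_I$ be the midpoint of the arc $I$. The points
\begin{equation}\label{net}
(1-t_j)\zeta_I,\qquad I\in\cD_{n_j},\quad j\ge1,
\end{equation}
form a separated sequence. The arcs $I_k$ are dyadic until further notice.

\begin{proof}[Proof of the sufficiency part of Theorem \ref{main}]
Assume (I), and take all the points \eqref{net}. Since $w_1(t_j)=e^{\theta_1(t_j)}$ for large $j$, the function $f=1$ shows that this sequence is $\theta_1$-thin. Suppose it were $\theta_2$-thin. For $x\ge0$ we have
\begin{equation}\label{we}
we^{-x}\le\min(1,e^{\theta-x}),
\end{equation}
so Proposition \ref{reduce} and Lemma \ref{key} would give a measure $\mu$ with
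$$\sum_jw_2(t_j)\sum_{I\in\cD_{n_j}}|I|e^{-\mu(I)/|I|}<\infty.$$
By Jensen's inequality the inner sum is at least $e^{-\mu(\T)}$. This contradicts (I).

Assume (II). We may suppose that $M_j\to\infty$. Indeed, if $M_j$ is bounded, its maximum with $\min\{j,\inf_{i\ge j}\Theta_2(t_i)^{1/2}\}$ tends to infinity and still satisfies (II). We may also round $M_j$ up to a power of $2$. Apply Lemma \ref{cantor}, and keep the points \eqref{net} with $j\in\cJ$ and $I\in\cC_j$. They form a $\theta_1$-thin sequence, because
$$\sum_ks_ke^{\theta_1(s_k)-h(z_k)}\le\sum_{j\in\cJ}e^{-M_j}/M_j<\infty.$$
If the sequence were $\theta_2$-thin, Proposition \ref{reduce} and Lemma \ref{key} would give $\mu$ with $\mu(I_k)\ge\theta_2(s_k)|I_k|$ for nearly all $k$. But for large $j$, the arcs of $\cD_{n_j}$ with $\mu(I)\ge\theta_2(t_j)|I|$ have total length at most $\mu(\T)/\theta_2(t_j)\le1/(2M_j)$. The remaining arcs of $\cC_j$ have total length at least $1/(2M_j)$. So the exceptional points are not a Blaschke sequence, a contradiction.
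\end{proof}

\begin{proof}[Proof of the necessity part of Theorem \ref{main}]
Suppose that no lacunary sequence satisfies (I) or (II).

\emph{Step 1.} Let $\sigma_n(\lambda)$ be the supremum of $w_2$ on $Y_n\cap\{w_2>\lambda w_1\}$, or $0$ if that set is empty. We claim that $\sum_n\sigma_n(\lambda)<\infty$ for some $\lambda$. Otherwise, for $p=1,2,\dots$ in turn, we could choose a finite set in $\{w_2>2^pw_1\}$, arbitrarily close to $0$, on which the sum of $w_2$ lies in $[1,2]$. Taking at most one point from each $Y_n$, and only $n$ of one parity, makes this set lacunary. Together these sets would satisfy (I).

It follows that for every separated sequence and every $h\ge0$,
\begin{equation}\label{small}
\sum_ks_kw_2(s_k)e^{-h(z_k)}\le\lambda\sum_ks_kw_1(s_k)e^{-h(z_k)}+N\sum_n\sigma_n(\lambda).
\end{equation}

\emph{Step 2.} For $\lambda\ge1$ let $U_\lambda=\{\theta_2>\lambda\Theta_1\}$ and $A_\lambda=\{n:Y_n\cap U_\lambda\ne\varnothing\}$. For $n\in A_\lambda$, let $T_n$ be the least power of $2$ such that $T_n\ge\Theta_1(\tau_n)$ for some $\tau_n\in Y_n\cap U_\lambda$. Then
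\begin{equation}\label{Tn}
T_n<2\Theta_1(t)\quad\text{for all }t\in Y_n\cap U_\lambda.
\end{equation}
Let $W_\lambda$ be the corresponding number in Lemma \ref{chain}. We claim that $W_\lambda<\infty$ for some $\lambda$.

Otherwise we construct a sequence satisfying (II), in finite blocks. Suppose that $p-1$ blocks have been chosen, and that the last values of $t_j$ and $M_j$ are $t$ and $u$ (both equal to $1$ if $p=1$). Take $\lambda=2pu$ and a chain in $A_\lambda$ with a very large sum. Delete the indices with $2^{-n}>t/2$, and keep those of a suitable parity. We can arrange that $\sum1/T_n\ge u$ over what remains. The $p$-th block consists of the corresponding points $\tau_n$, with the values $M=uT_n$. These values are nondecreasing and at least $u$, and their reciprocals add up to at least $1$. Moreover $\theta_1(\tau_n)\le M$ and, by \eqref{Tn}, $\theta_2(\tau_n)>2pu\,\Theta_1(\tau_n)>pM$. Thus (II) holds, which proves the claim.

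Fix $\lambda$ with $W_\lambda<\infty$. Let $\{z_k\}$ be separated, and suppose that a positive harmonic $h$ satisfies $h(z_k)\ge\Theta_1(s_k)$ for nearly all $k$. Apply Lemma \ref{key} to $2h$. By \eqref{Tn}, nearly all $k$ with $s_k\in U_\lambda$ satisfy $\mu(I_k)\ge T_n|I_k|$, where $s_k\in Y_n$. Lemma \ref{chain} shows that these points form a Blaschke sequence. Hence
\begin{equation}\label{large}
\theta_2(s_k)\le\lambda\Theta_1(s_k)\quad\text{for nearly all }k.
\end{equation}
This step used only the failure of (II).

\emph{Step 3.} Let $\{z_k\}\in\Lambda_{\theta_1}$, and let $h$ satisfy \eqref{hsum} for $\theta_1$. After adding $1$ to $h$, we have $h(z_k)\ge\Theta_1(s_k)$ for nearly all $k$. By \eqref{large}, $\Theta_2(s_k)\le\lambda h(z_k)$ for nearly all $k$. Since $e^{\theta_2-\Theta_2}\le w_2$, for these $k$ we get
$$e^{\theta_2(s_k)-(\lambda+1)h(z_k)}\le w_2(s_k)e^{-h(z_k)}.$$
By \eqref{small} and \eqref{we}, the function $(\lambda+1)h$ satisfies \eqref{hsum} for $\theta_2$. So $\{z_k\}\in\Lambda_{\theta_2}$.
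\end{proof}

\begin{proof}[Proof of Corollary \ref{mono}]
Here $w_1\equiv1$, so only (II) matters. The numbers $T_n$ of Step 2 are nondecreasing in $n$, so by \eqref{Tn} the integral is at most $(2\log2)W_\lambda$. If it diverges for every $\lambda$, then Step 2 produces (II).

Conversely, assume (II). Along the indices $j$ with $\Theta_1(t_j/2)>2\Theta_1(t_j)$, the numbers $\Theta_1(t_j)$ grow geometrically. These indices therefore contribute a finite amount to $\sum1/M_j$. For every other sufficiently large $j$, we have $\Theta_1\le2M_j$ and $\theta_2>2\lambda M_j$ on $[t_j/2,t_j]$. This interval contributes at least $(\log2)/(2M_j)$ to the integral, which thus diverges for every $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{LS}]
If (c) holds, then (II) holds for $\theta_1=\theta$ and any $\theta_2$ with $\theta_2(t_j)=jM_j$. A $\theta_2$-thick sequence cannot be Blaschke, so (a) follows. Proposition \ref{reduce} shows that (a) implies (b).

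If (c) fails, then (II) fails for $\theta_1=\theta$ and $\theta_2(t)=\Theta(t)/t$. Suppose that $f\not\equiv0$ satisfies the inequalities in (b) along a separated sequence. By Proposition \ref{reduce}(b) and \eqref{large}, $s_k\ge1/\lambda$ for nearly all $k$. As $s_k\to0$, the sequence is Blaschke.
\end{proof}

\noindent\textbf{Example.} Let $\theta$ be constant on each $Y_n$, with successive values arranged in groups. The $p$-th group consists of $2^i$ for $i=2p,2p-1,\dots,p+1$, in this order, the value $2^i$ being repeated $\lceil2^i/p^2\rceil$ times. Then $\theta(t)\to\infty$ as $t\to0$, and $\int_0dt/(t\theta(t))\ge\log2\sum1/p=\infty$.

Now let $t_j$ be lacunary and $M_j\ge\theta(t_j)$ nondecreasing. If $\theta=2^i$ at the first $t_j$ falling in the $p$-th group, then at most $4\cdot2^i/p^2$ of the $t_j$ fall in that group, and $M_j\ge2^i$ for all of them. Hence $\sum1/M_j\le4\sum p^{-2}$. So $\Lambda_\theta$ contains only Blaschke sequences, although the integral diverges.

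\medskip
In the next two proofs, $I_k=\{\zeta:z_k\in\Gamma(\zeta)\}$. The function $c\mapsto c\log(1+E/c)$ is concave and nondecreasing. Since $1+E/c\le e^x(1+Ee^{-x}/c)$, we have
\begin{equation}\label{young}
c\log(1+E/c)\le cx+Ee^{-x},\qquad c,E,x\ge0.
\end{equation}
In the other direction, for $y>0$ and $x\ge1$,
\begin{equation}\label{back}
\frac yx\log\Bigl(1+\frac{Ex}y\Bigr)\le2y\quad\Longrightarrow\quad E<ye^{2x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thick}]
Let $\eta_k(c)=\min\{1,c\log(1+e^{\theta_k}/c)\}$. Suppose the sequence is thin. Take $h$ as in \eqref{hsum} and $\mu$ as in Lemma \ref{key}. By \eqref{young}, for nearly all $k$,
$$s_k\eta_k(c_k)\le Cc_k\mu(I_k)+s_k\min(1,e^{\theta_k-h(z_k)}).$$
Under \eqref{stolz} we have $\sum c_k\mu(I_k)=\int\sum c_k\chi_{I_k}\,d\mu\le\mu(\T)$. As $\eta_k\le1$, the series \eqref{entropy} converges.

Conversely, suppose that the series converges whenever \eqref{stolz} holds. If $(c_k)$ satisfies \eqref{bal}, then $(c_k/C)$ satisfies \eqref{stolz} by \eqref{shadow}. Also $\eta_k(c)\le C\eta_k(c/C)$ for $C\ge1$. So Lemma \ref{dual} applies. For nearly all $k$ we have $y_k<1/2$, and then \eqref{back} gives $e^{\theta_k-2h(z_k)}<y_k$. Thus $2h$ satisfies \eqref{hsum}.
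\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Suppose some $f\not\equiv0$ satisfies the inequalities. Proposition \ref{reduce}(b) and Lemma \ref{key} give $\mu$ with $|I_k|\le\mu(I_k)/\theta_k$ for nearly all $k$. Under \eqref{load} we have $\sum_{k\in K}\mu(I_k)/\theta_k<\infty$, so the subsequence is Blaschke.

Now suppose there is no such $f$, and let $\eta_k(c)=\min(1,c\theta_k)$. The conclusion of Lemma \ref{dual} would give $\theta_k\le2h(z_k)$ whenever $y_k<1/2$, contradicting Proposition \ref{reduce}(b). So its hypothesis fails. Using \eqref{shadow} as above, we find $(c_k)$ satisfying \eqref{stolz} with $\sum s_k\eta_k(c_k)=\infty$. The numbers $p_k=\eta_k(c_k)\in[0,1]$ then satisfy
$$\sum_k\frac{p_k}{\theta_k}\chi_{I_k}\le1,\qquad\sum_ks_kp_k=\infty.$$

We extract $K$ by the standard device of random selection followed by deletion. Discard the finitely many $k$ with $I_k=\T$, and number the points so that $|I_k|$ is nonincreasing. Let $\varepsilon_k\in\{0,1\}$ be independent random variables with means $p_k$, and set
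$$L_k=\sum_{j<k,\ I_j\cap I_k\ne\varnothing}\frac{\varepsilon_j}{\theta_j},\qquad K=\{k:\varepsilon_k=1,\ L_k\le8\}.$$
Consider finitely many arcs $I_k$, $k\in K$, with a common point. Looking at the last of them, we see that the numbers $1/\theta_k$ add up to at most $9$. So \eqref{load} always holds.

Each arc $I_j$ occurring in $L_k$ contains an endpoint of $I_k$, so $\mathbb EL_k\le2$. Since $L_k$ is independent of $\varepsilon_k$, we get $\mathbb P(k\in K)\ge3p_k/4$. Put $S_n=\sum_{k\le n}s_kp_k$ and $X_n=\sum_{k\le n,\,k\in K}s_k$. For large $n$,
$$\mathbb EX_n\ge\tfrac34S_n,\qquad\mathbb EX_n^2\le\mathbb E\Bigl(\sum_{k\le n}s_k\varepsilon_k\Bigr)^2\le S_n^2+S_n\le2S_n^2.$$
The Paley--Zygmund inequality gives $\mathbb P(X_n\ge3S_n/8)\ge9/128$. With positive probability this event occurs for infinitely many $n$, and then $\sum_{k\in K}s_k=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recursion}]
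In both cases $\varphi_k$ is nonincreasing with values in $[0,1]$. By Proposition \ref{reduce}, we must show that $V^n_\T$ is bounded if and only if $\sum s_k\varphi_k(h(z_k))<\infty$ for some positive harmonic $h$. Put $\Phi_I=\sum_{I(z_k)=I}\varphi_k$, so that $\Phi_I\le N$. All arcs below are dyadic.

Suppose $V^n_\T\le R$ for all $n$, and let $d\mu_n=\sum_{|J|\ge2^{-n}}\Phi_J(v^n_J)\chi_J\,dm$. By \eqref{rec}, for $|I|\ge2^{-n}$,
$$|I|V^n_I=\sum_{J\subset I,\ |J|\ge2^{-n}}|J|\Phi_J(v^n_J)\le\mu_n(I),$$
with equality for $I=\T$. So $h_n=CP[\mu_n]$ satisfies $h_n(0)\le CR$, and $h_n(z_k)\ge v^n_{I(z_k)}$ when $s_k>2^{-n-1}$. Therefore
$$\sum_{s_k>2^{-n-1}}s_k\varphi_k(h_n(z_k))\le V^n_\T\le R.$$
If $h$ is the limit of a subsequence of $h_n$, then $\sum s_k\varphi_k(h(z_k)+1)\le R$.

Conversely, given $h$, take $\mu$ from Lemma \ref{key} and put
$$x_I=\frac{\mu(I)}{|I|},\qquad G_I=\frac1{|I|}\sum_{J\subset I}|J|\Phi_J(x_J).$$
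Then $G_\T<\infty$. We show by induction, starting from $\cD_{n+1}$, that $V^n_I\le x_I+G_I+N$. Averaging this bound over the two halves of $I$ gives
$$v^n_I\le x_I+G_I-\Phi_I(x_I)+N.$$
If $v^n_I\ge x_I$, then $\Phi_I(v^n_I)\le\Phi_I(x_I)$ and the bound for $V^n_I$ follows. Otherwise $V^n_I\le x_I+N$. Hence $V^n_\T\le\mu(\T)+G_\T+N$ for all $n$.
\end{proof}

\section{Proof of Lemmas \ref{key}--\ref{cantor}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{key}]
We first note a compactness fact. \emph{Given $b,r\in(0,1)$, there is $\varepsilon>0$ with the following property. If $\sigma$ is a probability measure on $\T$ and}
$$\int_{|z|<r}|\nabla\log P[\sigma]|^2\,dA<\varepsilon,$$
\emph{then $\sigma(J)\ge b/2$ for every arc $J$ with $|J|\ge b$.} Here $dA$ is area measure.

Indeed, otherwise there are $\sigma_n$ and $J_n$ with $|J_n|\ge b$, $\sigma_n(J_n)<b/2$, and integrals tending to $0$. Passing to a subsequence, we may assume that $\sigma_n\to\sigma$ weak-$*$ and that all $J_n$ contain a fixed open arc $J$ of length $3b/4$. The gradient of $P[\sigma]$ vanishes on $\{|z|<r\}$, so $\sigma=m$. Then $\liminf\sigma_n(J)\ge3b/4$, a contradiction.

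Now replace $h$ by $h+1$, and write $h=P[\mu_0]$. The function $u=\log h$ is positive and $\Delta u=-|\nabla u|^2$. Green's formula on the disks $|z|<R$, $R\to1$, gives
$$\frac1{2\pi}\int_\D|\nabla u|^2\log\frac1{|z|}\,dA\le u(0).$$
The disks $D_k=\{z:d(z,z_k)<\delta/2\}$ are disjoint, and $\log(1/|z|)\ge1-|z|\asymp s_k$ on $D_k$. Therefore
\begin{equation}\label{energy}
\sum_ks_k\int_{D_k}|\nabla u|^2\,dA<\infty.
\end{equation}

Let $\psi_k(z)=(z+z_k)/(1+\bar z_kz)$. We have $h\circ\psi_k/h(z_k)=P[\sigma_k]$, where $\sigma_k$ is the probability measure defined by
$$\sigma_k(\psi_k^{-1}(F))=\frac1{h(z_k)}\int_FP_{z_k}\,d\mu_0,\qquad F\subset\T.$$
The arc $J_k=\psi_k^{-1}(I_k)$ has length $\int_{I_k}P_{z_k}\,dm$. By \eqref{shadow} this is at least some $b\in(0,1)$ independent of $k$. Take the $\varepsilon$ corresponding to $b$ and $r=\delta/2$. By \eqref{energy}, $\int_{D_k}|\nabla u|^2\,dA<\varepsilon$ for nearly all $k$. The Dirichlet integral is conformally invariant and $P_{z_k}\le2/s_k$, so for these $k$,
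$$\frac b2\le\sigma_k(J_k)\le\frac{2\mu_0(I_k)}{s_kh(z_k)}.$$
A constant multiple of $\mu_0$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dual}]
Let $R$ be the supremum of $\sum s_k\eta_k(c_k)$ under \eqref{bal}. It is finite. Otherwise we could choose $c^{(j)}$ with sums at least $4^j$. Then $c=\sum_{j\ge1}2^{-j}c^{(j)}$ would satisfy \eqref{bal}, and its sum would be infinite because $\eta_k(c_k)\ge2^{-j}\eta_k(c_k^{(j)})$.

For a finitely supported sequence $c\ge0$, put $\beta(c)=\max_\T\sum c_ks_kP_{z_k}$. By concavity, $\sum s_k\eta_k(c_k)\le R\max(1,\beta(c))$. For measures with $\mu(\T)\le R$, define
$$L(\mu,c)=\sum_ks_k\bigl(\eta_k(c_k)-c_kP[\mu](z_k)\bigr).$$
Then $\min_\mu L(\mu,c)=\sum s_k\eta_k(c_k)-R\beta(c)\le R$.

The measures form a weak-$*$ compact convex set, and $L$ is continuous and affine in $\mu$ and concave in $c$. Under these conditions the minimax theorem \cite{Fan} states that $\min_\mu\sup_cL=\sup_c\min_\mu L$. So for some $\mu$,
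$$\sum_ks_kq_k\le R,\quad\text{where }q_k=\sup_{x\ge0}\bigl(\eta_k(x)-xP[\mu](z_k)\bigr)\ge0.$$
Put $h=1+P[\mu]$ and $y_k=q_k+2^{-k}$. Then $\eta_k(x)\le y_k+xh(z_k)$ for all $x\ge0$, and we take $x=y_k/h(z_k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
We may assume $W<\infty$, and we construct a Bellman function. Let $F_n(u)$ be the supremum of $\sum1/T_i$ over the chains, possibly empty, all of whose elements satisfy $i\ge n$ and $T_i\ge u$. Then $0\le F_{n+1}\le F_n\le W$ and $F_n$ is nonincreasing. So $G_n(x)=\int_0^xF_n(u)\,du$ is concave and $G_{n+1}\le G_n$.

Let $n\in A$ and $T_n/2<u\le T_n$. Any power of $2$ that is at least $u$ is at least $T_n$. So $n$ can be adjoined to every chain counted in $F_{n+1}(u)$, whence $F_n(u)\ge F_{n+1}(u)+1/T_n$. Integrating, we get
$$G_n(x)-G_{n+1}(x)\ge\tfrac12\qquad(n\in A,\ x\ge T_n).$$

Let $\ell_n$ be the inner sum in the statement, with $\ell_n=0$ for $n\notin A$. Put $g_n=\sum_{I\in\cD_n}|I|G_n(\mu(I)/|I|)$. By the concavity of $G_{n+1}$,
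$$g_{n+1}\le\sum_{I\in\cD_n}|I|G_{n+1}\bigl(\mu(I)/|I|\bigr)\le g_n-\tfrac12\ell_n.$$
Since $g_n\ge0$ and $g_0\le W\mu(\T)$, summing over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cantor}]
Put $M_1'=1$ and $M_j'=\min(M_j,2M'_{j-1})$, so that $M'_j/M'_{j-1}\in\{1,2\}$. Let $\cC_1=\cD_{n_1}$. Let $\cC_j$ consist of the arcs of $\cD_{n_j}$ contained in the arcs of $\cC_{j-1}$ if $M_j'=M'_{j-1}$, and of those contained in their left halves otherwise. The total length of $\cC_j$ is $1/M_j'$.

Let $\mu_j$ be the uniform probability measure on the union of $\cC_j$. Then $\mu_i(I)=M_j'|I|$ for $I\in\cC_j$ and $i\ge j$. By \eqref{shadow}, if $C$ is large enough, any subsequential limit $h$ of $CP[\mu_i]$ satisfies $h(z)\ge2M_j'$ whenever $I(z)\in\cC_j$.

Call $j$ good if $M_j'=M_j$. At every other index $j\ge2$ the sequence $M'$ doubles. Hence a run of indices which are not good, following a good index $j$, contributes at most $1/M_j$ to $\sum1/M_i$. An initial run contributes at most $2$. So $\sum1/M_j$ diverges over the good indices.

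For each $i\ge0$, put into $\cJ$ the first $2^i$ good indices with $M_j=2^i$, or all of them if there are fewer. Either infinitely many values of $i$ each contribute $1$ to $\sum_{\cJ}1/M_j$, or only finitely many good indices are left out. In both cases this sum diverges. Finally, $\sum_{\cJ}e^{-M_j}/M_j\le\sum_ie^{-2^i}<\infty$.
\end{proof}

\section{Further results: sequences which are not separated}\label{further}

When points cluster, a single zero of $f$ can make it small at many of them, so the local geometry must enter any criterion. It is no harder to treat an arbitrary positive measure $\nu$ on $\D$ that is finite on compact sets. Sequences correspond to $\nu=\sum s_ke^{\theta_k}\delta_{z_k}$.

For a dyadic arc $I$, put
$$Q_I=\{z:I(z)=I\},\quad Q_I^*=\{a:d(a,Q_I)<\tfrac12\},\quad z_I=(1-|I|)\zeta_I.$$
For integers $n\ge0$ and for $c\ge0$, let
\begin{align*}
E_I(n)&=\inf_{a_1,\dots,a_n\in Q_I^*}\frac1{|I|}\int_{Q_I}\prod_{i=1}^nd(z,a_i)\,d\nu(z),\\
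\eta_I(c)&=\min_{n\ge0}\bigl\{n+c\log(1+E_I(n)/c)\bigr\}.
\end{align*}
Each $\eta_I$ is concave and nondecreasing, with $\eta_I(0)=0$.

\begin{theorem}\label{general}
We have $H^\infty\cap L^1(\nu)=\{0\}$ if and only if there are numbers $c_I\ge0$ such that
$$\sum_Ic_I|I|P_{z_I}\le1\ \text{ on }\T,\qquad\sum_I|I|\eta_I(c_I)=\infty.$$
\end{theorem}

\begin{proof}
Let $f\in H^\infty\cap L^1(\nu)$, $f\not\equiv0$, and let $n_I$ be the number of its zeros in $Q_I^*$. These sets have bounded overlap and $1-|a|\asymp|I|$ on $Q_I^*$, so $\sum n_I|I|<\infty$. Lemma \ref{lower} with $r=1/2$ and Harnack's inequality give a positive harmonic $h$ such that
$$\sum_I|I|E_I(n_I)e^{-h(z_I)}\le\int|f|\,d\nu<\infty.$$
By \eqref{young}, $\eta_I(c_I)\le n_I+c_Ih(z_I)+E_I(n_I)e^{-h(z_I)}$. The first condition on $c_I$ implies $\sum c_I|I|h(z_I)\le h(0)$, so the second cannot hold.

Conversely, if no such $c_I$ exist, apply Lemma \ref{dual} to the points $z_I$. By \eqref{back} there are integers $n_I\le2y_I$ with $E_I(n_I)<y_Ie^{2h(z_I)}$. In each $Q_I^*$ choose $n_I$ points for which the expression defining $E_I(n_I)$ is still below this bound. Since $\sum n_I|I|<\infty$, all these points together are the zeros of a Blaschke product $B$. By Harnack's inequality, $Ch\ge2h(z_I)$ on $Q_I$ for an absolute constant $C$. Then $f=Be^{-C(h+i\tilde h)}$ satisfies $\int|f|\,d\nu\le\sum|I|y_I<\infty$.
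\end{proof}

Let $\Lambda^*_\theta$ be the class of all $\theta$-thin sequences, separated or not. It is known that clusters rule out theorems of Lyubarskii--Seip type; see \cite[Section 1]{BL}. Accordingly, the divergence conditions of Theorem \ref{main} disappear.

\begin{theorem}\label{all}
For arbitrary $\theta_1,\theta_2:(0,1]\to\mathbb R$, we have $\Lambda^*_{\theta_1}\subset\Lambda^*_{\theta_2}$ if and only if $w_2/w_1$ and $\Theta_2/\Theta_1$ are bounded near $0$.
\end{theorem}

\section{Proof of Theorem \ref{all}}\label{last}

Suppose both quotients are at most an integer $p$ near $0$. We multiply by a Blaschke product and take a power, as in \cite{ET}. Let $f$, with $\|f\|_\infty\le1$, show that $\{z_k\}$ is $\theta_1$-thin. The points where $e^{\theta_1(s_k)}|f(z_k)|>1$ are the zeros of a Blaschke product $B$. At the other points, $|f(z_k)|/e\le e^{-\Theta_1(s_k)}$. So $g=Bf\cdot(f/e)^p$ satisfies, for all large $k$,
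$$e^{\theta_2(s_k)}|g(z_k)|\le w_2(s_k)|f(z_k)|\le p\,e^{\theta_1(s_k)}|f(z_k)|.$$
Thus $\{z_k\}$ is $\theta_2$-thin.

For the converse we apply Theorem \ref{general} to the weight $\theta_2$. By Harnack's inequality and the mean value property, $\sum_{I\in\cD_n}|I|P_{z_I}\le C$ on $\T$. So a sequence is $\theta_2$-thick as soon as there are $\gamma_j>0$ and distinct $n_j$ with
\begin{equation}\label{test}
\sum_j\gamma_j<\infty,\qquad\sum_j\sum_{I\in\cD_{n_j}}|I|\eta_I(\gamma_j)=\infty.
\end{equation}

\emph{Case 1: $w_2/w_1$ is unbounded near $0$.} Choose a lacunary sequence $t_j<1$ with $w_1(t_j)\le2^{-j}w_2(t_j)$, and let $t_j\in Y_{n_j}$. In each $Q_I$, $I\in\cD_{n_j}$, place $\lceil1/w_2(t_j)\rceil$ points of modulus $1-t_j$. Then $\sum s_ke^{\theta_1(s_k)}\le\sum2^{1-j}$, so the sequence is $\theta_1$-thin. For $\theta_2$ we have $E_I(0)\ge1/2$ on these arcs, so
$$\eta_I(c)\ge\min\bigl\{1,c\log\bigl(1+1/(2c)\bigr)\bigr\}.$$
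Hence \eqref{test} holds with $\gamma_j=1/(j\log^2(j+1))$.

\emph{Case 2: $\Theta_2/\Theta_1$ is unbounded near $0$.} Let $p_j=4^j$. We can choose a lacunary sequence $t_j\in Y_{n_j}$, with $n_j\ge j$, such that
$$\theta_2(t_j)\ge2p_j\log(2/r_j),\quad\text{where }r_j=p_j^{-2}e^{-\Theta_1(t_j)}.$$
Select $2^{n_j-j}$ arcs $I\in\cD_{n_j}$. For each of them, place $p_j$ points along the circle $|z|=1-t_j$, starting at $(1-t_j)\zeta_I$, with consecutive $d$-distances $r_j$. Their mutual distances lie between $r_j$ and $p_jr_j<1/10$, and they all belong to $Q_I$.

The starting points are the zeros of a Blaschke product $B$, and $|B|\le p_jr_j$ on the clusters of level $j$. Therefore
$$\sum_ks_ke^{\theta_1(s_k)}|B(z_k)|\le\sum_j2^{-j}p_j^2r_je^{\Theta_1(t_j)}=\sum_j2^{-j},$$
and the sequence is $\theta_1$-thin.

Now consider $\theta_2$ and a selected arc $I$. Given $n<p_j$ points $a_i$, some point of the cluster is at distance at least $r_j/2$ from all of them. Hence
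$$E_I(n)\ge\tfrac12e^{\theta_2(t_j)}(r_j/2)^{p_j}\ge\tfrac12e^{\theta_2(t_j)/2}\ge\tfrac12e^{p_j},\qquad n<p_j.$$
With $\gamma_j=2^{-j}$ this gives $\eta_I(\gamma_j)\ge2^{-j}p_j=2^j$. The selected arcs of level $j$ have total length $2^{-j}$, so every level contributes at least $1$ to the second series in \eqref{test}. The sequence is $\theta_2$-thick. \qed

\begin{thebibliography}{HMNT}

\bibitem[BL]{BL} A. Borichev, Yu. Lyubarskii, \emph{Uniqueness theorems for Korenblum type spaces}, J. Anal. Math. 103 (2007); arXiv:math/0512425.

\bibitem[BNT]{BNT} A. Borichev, A. Nicolau, P. J. Thomas, \emph{Harmonic and superharmonic majorants on the disk}, Bull. London Math. Soc. 38 (2006); arXiv:math/0304482.

\bibitem[EE]{EE} V. Ya. Eiderman, M. Ess\'en, \emph{Uniqueness theorems for analytic and subharmonic functions}, St. Petersburg Math. J. 14 (2003).

\bibitem[ET]{ET} V. Ya. Eiderman, P. J. Thomas, \emph{Equivalence of summatory conditions along sequences for bounded holomorphic functions}, Complex Var. Theory Appl. 49 (2004); arXiv:math/0306376.

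\bibitem[Fan]{Fan} K. Fan, \emph{Minimax theorems}, Proc. Nat. Acad. Sci. U.S.A. 39 (1953), 42--47.

\bibitem[HMNT]{HMNT} A. Hartmann, X. Massaneda, A. Nicolau, P. J. Thomas, \emph{Interpolation in the Nevanlinna and Smirnov classes and harmonic majorants}, J. Funct. Anal. 217 (2004), 1--37.

\bibitem[LS]{LS} Yu. Lyubarskii, K. Seip, \emph{A uniqueness theorem for bounded analytic functions}, Bull. London Math. Soc. 29 (1997), 49--52.

\bibitem[NPT]{NPT} A. Nicolau, J. Pau, P. J. Thomas, \emph{Smallness sets for bounded holomorphic functions}, J. Anal. Math. 82 (2000), 119--148.

\bibitem[PT]{PT} J. Pau, P. J. Thomas, \emph{Decrease of bounded holomorphic functions along discrete sets}, Proc. Edinb. Math. Soc. 46 (2003); arXiv:math/0106048.

\end{thebibliography}

\end{document}
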